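# Arbitrary critical temperature curves from the extended Hubbard Hamiltonian with a weak attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which curves of critical temperature against doping can come from the BCS gap equation of the square-lattice extended Hubbard model. On any closed doping interval between half filling and the empty band, every positive Lipschitz curve is obtained at low temperature, with a relative error that tends to zero. The intersite interaction is purely attractive and independent of doping. Its total strength tends to zero, and its range grows only as a power of the logarithm of $T_c$. The same interaction works for every on-site repulsion and in every pairing channel. We also show that half filling must be excluded and that the range cannot stay bounded.

---

The critical temperature of the cuprates rises and falls with doping, and the curve has finer structure, such as the two plateaus of YBaCuO. A common model combines an on-site repulsion with an intersite attraction [1]. De Mello [2] placed the attraction at a distance suggested by the coherence length and solved a BCS equation with an assumed form of the gap. He fitted the La(Sr,Ba)CuO dome well and YBaCuO qualitatively. Two difficulties remained: the couplings had to vary with doping, and the change of concavity in YBaCuO was missed. He suggested that the latter might lie beyond a two-dimensional treatment.

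The gap equation has since been put on a rigorous basis [3], and its weak-coupling limit has been reduced to an operator on the Fermi surface [4,5]. Langmann, Triola and Balatsky showed that a wide class of finite-range potentials produce a dome in the continuum [6,7], and Henheik confirmed this rigorously [8]. Boudjada, Buessen and Paramekanti found domes numerically on the lattice, with additional ones in multiband systems [9]. All these works start from a given potential. We know of no result that describes which curves can occur.

In this letter we solve that inverse problem at weak coupling, with no ansatz for the gap. We consider

$$
H=-t\sum_{\langle ij\rangle,\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+U\sum_i n_{i\uparrow}n_{i\downarrow}-\frac12\sum_{i\ne j}W(i-j)\,n_in_j \tag{1}
$$

on $\mathbb Z^2$. Here $U\ge0$, and $W\ge0$ has finite support and the symmetry of the square, with $W(0)=0$. We set $t=k_B=1$, so that $\varepsilon(k)=-2(\cos k_1+\cos k_2)$. With $V=U\delta_0-W$ and $\xi=\varepsilon-\mu$, the linearized gap equation is

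$$
\Delta(k)=-\int\hat V(k-k')\,\chi(k')\,\Delta(k')\,\frac{d^2k'}{(2\pi)^2},\qquad \chi=\frac{\tanh(\xi/2T)}{2\xi}. \tag{2}
$$

Let $\Gamma$ be an irreducible representation of the point group, such as extended $s$, $d_{x^2-y^2}$ or $p$. As usual [3], the normal state is called unstable in the channel $\Gamma$ when $\chi^{-1}+V$ has negative spectrum in that sector of $\ell^2(\mathbb Z^2)$. By the Birman–Schwinger principle, this happens exactly when

$$
B=W^{1/2}\,(\chi^{-1}+U\delta_0)^{-1}\,W^{1/2} \tag{3}
$$

has an eigenvalue above 1 in that sector. The Hartree shift is absorbed in $\mu$, and $\mu=\mu(x,T)$ is fixed by requiring $1-x$ electrons per site in the normal state. We write $T_c^\Gamma(x)$ for the supremum of the unstable temperatures, and $T_c=\max_\Gamma T_c^\Gamma$.

**Theorem 1.** *Let $0<x_1<x_2<1$. There is a constant $C$, depending only on $x_1$ and $x_2$, with the following property. Let $f$ be a positive Lipschitz function on $[x_1,x_2]$, let $\tau>0$ be small enough (depending on $f$), and put $\ell=\ln(1/\tau)$. Then there is an attraction $W$ with*

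$$
W(r)=0\ \text{ for } |r|>C\ell^4,\qquad \sum_rW(r)\le C\ell^{-1/3}, \tag{4}
$$

*such that, for all $x\in[x_1,x_2]$, all $U\ge0$ and all $\Gamma$,*

$$
\left|\frac{T_c^\Gamma(x)}{\tau f(x)}-1\right|\le C\ell^{-1/3}. \tag{5}
$$

A continuous $f\ge0$, which may vanish on whole intervals, is a uniform limit of positive Lipschitz functions. By a diagonal choice, there are therefore attractions obeying (4) for which $T_c^\Gamma/\tau\to f$ uniformly as $\tau\to0$.

The proof has two parts. We first build potential wells whose pairing strength peaks at any chosen chemical potential. We then place many of them far apart, so that $T_c$ is the envelope of their narrow domes. The Fermi-surface operator that we use comes from Refs. [4,5]. Selecting an energy by an oscillating potential goes back to von Neumann and Wigner [10], and Riesz products and the decoupling of distant wells are standard tools.

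Let us begin with the weak-coupling form of $\chi$. Fix a compact interval $J\subset(-4,0)$ whose interior contains $\mu_0(x)=\mu(x,0)$ for all $x\in[x_1,x_2]$. Constants $c,C>0$ may change from line to line.

For $-4<\mu<0$ the Fermi curve $F_\mu=-F_\mu$ is closed and analytic, with nonzero velocity $v=\nabla\varepsilon$. Its curvature does not vanish, being a positive multiple of $(\cos k_1+\cos k_2)(1-\cos k_1\cos k_2)$. We parametrize it by the polar angle as $k(\theta,\mu)$ and put

$$
\rho_\mu(r)=\int e^{ik\cdot r}\,\delta(\varepsilon-\mu)\,\frac{d^2k}{(2\pi)^2}=\int e^{ik(\theta,\mu)\cdot r}\,\nu(\theta,\mu)\,d\theta ,
$$

where the Jacobian $\nu$ is smooth and positive. Let $G(r)$ be the position-space kernel of $\chi$, and let $\lambda=\ln(1/T)$. For $\mu\in J$ and small $T$,

$$
G(r)=\lambda\rho_\mu(r)+H_\mu(r)+O_r(T),\qquad |G(r)|\le\frac{C\lambda}{(1+|r|)^{1/2}},\qquad G(0)\ge c\lambda, \tag{6}
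$$

where $H_\mu(r)$ is Lipschitz in $\mu$ for each $r$.

To see this, split $\chi$ with a smooth cutoff near $\xi=0$. The outer part is smooth and converges with its derivatives, up to $O(T)$. The inner part is the integral of $\rho_{\mu+\xi}(r)$ against a positive weight of mass $\lambda+{\rm const}+O(T)$. Now use $\rho_{\mu+\xi}=\rho_\mu+O_r(\xi)$ and the stationary-phase bound $|\rho_{\mu+\xi}(r)|\le C(1+|r|)^{-1/2}$.

The leading pairing strength of a well $w\ge0$ is thus the largest eigenvalue $e(\mu)$ of $A(\mu)=w^{1/2}\rho_\mu w^{1/2}$, where $\rho_\mu$ acts by convolution. The main step is the following.

**Lemma 1.** *There are constants $c,C,d$ such that every $m\in J$ has a well $w_m\ge0$, supported in $|r|\le d$ and with $\sum_r w_m(r)\le C$, for which*

$$
1-C(\mu-m)^2\le e(\mu)\le1-c(\mu-m)^2\qquad(\mu\in J). \tag{7}
$$

*For $|\mu-m|\le c$, the eigenvalue $e(\mu)$ is simple and at distance at least $c$ from the rest of the spectrum.*

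The wells will be modulated so that $2N$ points of $F_m$ scatter into one another coherently, while no other Fermi curve has a comparable resonance. In the proof of Lemma 1, $\mu$ ranges over a compact interval of $(-4,0)$ slightly larger than $J$, and constants are independent of $N$ unless marked otherwise.

Let us first choose the points. Fix $m\in J$ and $\eta=1/10$. For $p_1,\dots,p_N\in F_m$, put $p_{-j}=-p_j$, $P=\{p_{\pm1},\dots,p_{\pm N}\}$ and $v_\alpha=v(p_\alpha)$. For $a\in\{0,\pm1\}^N$, write $a\cdot p=\sum_j a_jp_j$, and let $|a|$ be the number of nonzero entries. Momenta are compared modulo $2\pi\mathbb Z^2$.

Given $k\in F_\mu$, call $a\ne0$ *accidental* if $k+a\cdot p\in F_\mu$, except when $\mu=m$ and $k+a\cdot p\in P$.

**Lemma 2.** *Almost every $(p_1,\dots,p_N)\in F_m^N$ has these properties.*

*(i) No nontrivial integer combination of the $p_j$ vanishes, and the only ones on $F_m$ are the $\pm p_j$ themselves.*

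*(ii) No three of the $v_\alpha$ lie on a line.*

*(iii) For every $\mu$ and every $k\in F_\mu$, the sum of $\eta^{|a|}$ over accidental $a$ is at most $1.1$.*

*Proof.* Fix an integer $n\ne0$ and a vector $q$. By analyticity, $\varepsilon(np+q)=\mu$ has finitely many solutions $p\in F_m$, unless it holds on all of $F_m$. In that case $nF_m+q$ is a reciprocal-lattice translate of $F_\mu$. Comparing centres gives $q\equiv0$. Comparing areas shows that $|n|=1$ if and only if $\mu=m$.

Applying this to one variable at a time gives (i). For (ii), any triple contains an index $j$ that occurs only once. As $p_j$ varies, $v_j$ traces an analytic curve that takes every direction, so it meets a given line at finitely many values of $p_j$.

For (iii), take vectors $a,a',a''$ and indices

$$
i\in{\rm supp}\,a,\qquad j\in{\rm supp}\,a'\setminus{\rm supp}\,a,\qquad l\in{\rm supp}\,a''\setminus({\rm supp}\,a\cup{\rm supp}\,a').
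$$

Let $Z$ be the set of $(k,p_1,\dots,p_N)$ for which all three vectors are accidental, with $\mu=\varepsilon(k)$. It is semialgebraic in the sines and cosines of the components.

Fix $k$ and all the $p$'s except $p_i,p_j,p_l$. The condition for $a$ leaves finitely many $p_i$, since the exceptional case $\mu=m$, $q\equiv0$ is not accidental. The condition for $a'$ then leaves finitely many $p_j$, and that for $a''$ finitely many $p_l$. Hence $\dim Z\le2+(N-3)$, and the projection of $Z$ to $F_m^N$ has measure zero [11]. We discard these finitely many null sets.

Now fix $k$, and let $a$ be accidental with $|a|$ minimal. The accidental vectors supported in ${\rm supp}\,a$ contribute at most $2^{|a|}\eta^{|a|}\le0.2$. Among the others, if there are any, let $a'$ have $|a'|$ minimal. By the previous paragraph they are all supported in ${\rm supp}\,a\cup{\rm supp}\,a'$, which has at most $2|a'|$ elements. They contribute at most $9^{|a'|}\eta^{|a'|}\le0.9$. ∎

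We take $N$ even and choose such points near the diagonals of the Brillouin zone: $p_1,\dots,p_{N/2}$ near one point of $F_m$ with $k_1=k_2$, and the rest near one with $k_1=-k_2$. The neighbourhoods are small enough that all speeds are within 1% of a common value $v_*$, and that the angle between $v_j$ and $v_{j+N/2}$ has cosine at most $0.1$ in modulus.

Let $\theta_\alpha$ be the polar angle of $p_\alpha$. For large $L$ and $|\sigma|\le1$, put $p^\sigma_\alpha=k(\theta_\alpha,m+\sigma/L)$ and define

$$
w(r)=\frac1L\,e^{-|r|^2/2L^2}\prod_{j=1}^N\bigl(1+2\eta\cos p_j^\sigma\cdot r\bigr)>0,\qquad \mu=m+\frac{\sigma+s}{L}. \tag{8}
$$

The parameter $s$ measures the detuning, and $\sigma$ will be used to move the peak. All estimates below are uniform in $\sigma$.

The operator $A(\mu)$ has the same nonzero spectrum as the operator $M$ on $L^2(d\theta)$ with kernel $(\nu\nu')^{1/2}\hat w(k-k')$, where $k=k(\theta,\mu)$ and $k'=k(\theta',\mu)$. Poisson summation gives

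$$
M(\theta,\theta')=2\pi L\,(\nu\nu')^{1/2}\sum_a\eta^{|a|}\sum_{Q\in2\pi\mathbb Z^2}e^{-L^2|k-k'+a\cdot p^\sigma+Q|^2/2}. \tag{9}
$$

We bound norms by the Schur test, that is, by the largest row integral. For the term $a$, and for the moduli of its first two $s$-derivatives, the row integral is at most

$$
C\eta^{|a|}\exp\!\left[-cL^2\,{\rm dist}(k+a\cdot p^\sigma,F_\mu)^2\right]. \tag{10}
$$

Take short disjoint arcs $I_\alpha$ centred at the $\theta_\alpha$. Let $K$ be the part of (9) with $\theta\in I_\alpha$, $\theta'\in I_\beta$, $\beta\ne\pm\alpha$, $Q=0$, and $a$ the unique vector with $a\cdot p=p_\beta-p_\alpha$. Such a vector has $|a|=2$. We claim that there is an $S=S_N\ge1$ such that, for large $L$,

$$
\|\partial_s^{\,i}(M-K)\|\le C\quad(i=0,1,2),\qquad\qquad \|M\|\le C\quad\text{if }|s|\ge S. \tag{11}
$$

By compactness, it suffices to bound the row integrals along sequences with $L\to\infty$ on which $k$ and $\mu$ converge. By (10), a term $a$ can survive only if $k+a\cdot p\in F_\mu$ at the limit point. The term $a=0$ and the accidental terms contribute at most $2.1\,C$, by Lemma 2(iii).

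By Lemma 2(i), other terms can survive only if the limit point is $\mu=m$, $k=p_\alpha$, and then $a\cdot p=p_\beta-p_\alpha$ with $\beta\ne\pm\alpha$. Apart from exponentially small tails, these terms belong to $K$. This proves the first bound.

For the second bound, let also $|s|\to\infty$. Suppose that two of these last terms, $\beta$ and $\beta'$, survive along a subsequence. With $q=k-p_\alpha^\sigma\to0$, the bound (10) forces

$$
v_\gamma\cdot q-s/L=O(1/L)+o(|q|),\qquad\gamma=\alpha,\beta,\beta'.
$$

By Lemma 2(ii) this linear system for $(q,s/L)$ is invertible. Hence $s$ is bounded, a contradiction. So at most one such term survives, and (11) follows.

Let us now study $K$ for $|s|\le S$. On $I_\alpha$ put $\theta=\theta_\alpha+y/L$, and rescale the functions unitarily. Then

$$
L(k-p_\alpha^\sigma)\ \to\ \zeta_\alpha(y,s)=y\,\partial_\theta k+s\,\partial_\mu k ,
$$

with the derivatives taken at $(\theta_\alpha,m)$. As $y$ varies, $\zeta_\alpha$ runs over the line $v_\alpha\cdot\zeta=s$. Define $M_\infty(s)$ on $\bigoplus_\alpha L^2(\mathbb R)$ by the kernel

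$$
2\pi\eta^2(\nu_\alpha\nu_\beta)^{1/2}\,e^{-|\zeta_\alpha(y,s)-\zeta_\beta(y',s)|^2/2},\qquad \nu_\alpha=\nu(\theta_\alpha,m). \tag{12}
$$

For $\beta\ne\pm\alpha$ the tangents at $p_\alpha$ and $p_\beta$ are not parallel. If the arcs are short enough, the rescaled kernel of $K$ and its first two $s$-derivatives are therefore dominated by $C_Ne^{-c_N(y^2+y'^2)}$. They converge in Hilbert–Schmidt norm to the corresponding blocks of (12), uniformly for $|s|\le S$.

By the Schur test, each block of (12) has norm at most $C$, as do its first three derivatives. Only two blocks in each row have $\beta=\pm\alpha$. Extending operators by zero to a common space and using (11), we obtain for $|s|\le S$ and large $L$

$$
\|\partial_s^{\,i}(M-M_\infty)\|\le C\quad(i\le2),\qquad\qquad\|\partial_s^{\,i}M_\infty\|\le CN\quad(i\le3). \tag{13}
$$

The operator $M_\infty$ is easiest to analyse in position space. Let $\phi(z)=e^{-|z|^2/4}$ on $\mathbb R^2$. Then $M_\infty=\eta^2X^*X$, where

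$$
(X\psi)(z)=\phi(z)\sum_\alpha\nu_\alpha^{1/2}\int e^{i\zeta_\alpha\cdot z}\,\psi_\alpha(y)\,dy .
$$

The measure $\nu_\alpha\,dy$ equals $\delta(v_\alpha\cdot\zeta-s)\,d^2\zeta/(2\pi)^2$. Writing the delta function as a Fourier integral and combining $\alpha=\pm j$, we find that $\mathcal A(s)=\eta^2XX^*$ acts as

$$
(\mathcal A(s)\psi)(z)=\frac{\eta^2}{\pi}\sum_{j=1}^N\int_{\mathbb R}\cos(su)\,\phi(z)\,\phi(z+uv_j)\,\psi(z+uv_j)\,du . \tag{14}
$$

It has the same nonzero spectrum as $M_\infty(s)$. Let $E_\infty(s)$ be the top of this spectrum.

At $s=0$, the $j$th integral in (14) is $\sqrt{2\pi}\,|v_j|^{-1}e^{-z_\perp^2/2}\,\Pi_j$. Here $z_\perp$ is the coordinate perpendicular to $v_j$, and $\Pi_j$ is the orthogonal projection onto functions of the form $\phi(z)$ times a function of $z_\perp$.

The expectation of $e^{-z_\perp^2/2}\Pi_j$ in the normalized state $\phi$ is $1/\sqrt2$. On the orthogonal complement of $\phi$, Mehler's formula shows that $\|\Pi_i\Pi_j\|$ is the modulus of the cosine of the angle between $v_i$ and $v_j$. There we have $\Pi_j+\Pi_{j+N/2}\le1.1$. With $\omega=N\eta^2\sqrt{2\pi}/(\pi v_*)$, the min–max principle gives a simple top eigenvalue, with

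$$
E_\infty(0)\ge\frac{\omega}{1.01\sqrt2}>0.70\,\omega,\qquad \text{rest of the spectrum}\le\frac{1.1\,\omega}{2\times0.99}<0.56\,\omega . \tag{15}
$$

Detuning lowers this eigenvalue:

$$
E_\infty(s)\le E_\infty(0)-cN\min(s^2,1)\qquad\text{for all }s. \tag{16}
$$

Indeed, for a unit vector $\psi$, Eq. (14) gives $\langle\psi,\mathcal A(s)\psi\rangle\le\int|\cos su|\,I(u)\,du$, where

$$
I(u)=\frac{\eta^2}{\pi}\sum_j\int(\phi|\psi|)(z)\,(\phi|\psi|)(z+uv_j)\,d^2z .
$$

We have $0\le I(u)\le CNe^{-cu^2}$ and $\int I\le E_\infty(0)$. If $\int I\le E_\infty(0)/2$, the bound follows from (15).

Otherwise, consider the set of $u$ where $1-|\cos su|<\gamma\min(s^2,1)$. It consists of intervals around the points of $\pi\mathbb Z/s$, and its Gaussian measure is at most $C\sqrt\gamma$, uniformly in $s\ne0$. For a small fixed $\gamma$, it carries at most $E_\infty(0)/4$ of the integral of $I$. On the complement we lose at least $\gamma\min(s^2,1)E_\infty(0)/4$. This proves (16).

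We can now finish the proof of Lemma 1. By (13), (15), (16) and analytic perturbation theory, there is an $s_0\in(0,1/2]$, independent of $N$, such that on $|s|\le s_0$ the eigenvalue $E_\infty$ has a gap of at least $cN$ and satisfies $E_\infty''\le-cN$.

Let $E(s)=\|M\|=e(\mu)$. For a simple eigenvalue with unit eigenvector $\psi$,

$$
E''=\langle\psi,M''\psi\rangle+2\langle M'\psi,(E-M)^{-1}M'\psi\rangle ,
$$

with the reduced resolvent. When the gap is of order $N$, this expression is Lipschitz in $(M,M',M'')$ with a constant independent of $N$. Hence (13) gives $|E''-E_\infty''|\le C$ on $|s|\le s_0$, and $|E-E_\infty|\le C$ on $|s|\le S$.

Fix $N$ large, then $S$, and then $L$. Using also (11) and (16), we conclude that:

- on $|s|\le s_0$, the eigenvalue $E$ is simple, gapped, and has $E''<0$;
- on $|s|\ge s_0$, it lies below $E(0)$ by a fixed amount.

Both properties persist when $w$ is cut off at a large radius, because $\sum_r(1+|r|^2)w(r)<\infty$.

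The truncated well therefore has a unique global maximum, which is nondegenerate and lies at some $s_*(\sigma)\in(-s_0,s_0)$. By uniqueness, $s_*$ is continuous. As $\sigma$ runs from $-1$ to $1$, the peak $m+(\sigma+s_*)/L$ passes through every point within $1/2L$ of $m$. Finitely many such neighbourhoods cover $J$. Dividing each well by its maximal eigenvalue gives Lemma 1, with uniform constants by compactness. ∎

Let us now assemble the potential of Theorem 1. Define the target $\Theta(\mu)$ by $\Theta(\mu_0(x))=\tau f(x)$, extended by constants to all of $J$. The function $\ln\Theta$ has a Lipschitz constant $\Lambda$ independent of $\tau$.

Let $b_m(\mu,T)$ be the largest eigenvalue of $w_m^{1/2}\chi\,w_m^{1/2}$. By (6) and Lemma 1,

$$
|b_m(\mu,T)-\lambda e(\mu)-h_m|\le C|\mu-m|+C/\lambda\qquad(\mu\in J), \tag{17}
$$

where $h_m$ is the expectation of $w_m^{1/2}H_mw_m^{1/2}$ in the top eigenvector of $A(m)$. For $|\mu-m|\le c$ this is first-order perturbation theory. Elsewhere it only says that $b_m-\lambda e$ is bounded.

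Choose the coupling $g_m$ by $1/g_m=\ln(1/\Theta(m))+h_m$. For small $\tau$ it lies between $1/2\ell$ and $2/\ell$. Put $\delta=C_0\ell^{-1/3}$ and $T_\pm(\mu)=\Theta(\mu)e^{\pm\delta}$. Then (7) and (17) give

$$
b_m(\mu,T_+)-g_m^{-1}\le-\delta-c\ell(\mu-m)^2+(C+\Lambda)|\mu-m|+C/\ell ,
$$

$$
b_m(\mu,T_-)-g_m^{-1}\ge\delta-C\ell(\mu-m)^2-(C+\Lambda)|\mu-m|-C/\ell .
$$

The first right-hand side is at most $-\delta+C(1+\Lambda)^2/\ell$ for every $\mu$. The second is at least $\delta/2$ when $|\mu-m|\le\ell^{-2/3}$, provided that $C_0$ is large and $\tau$ is small. The choice of $C_0$ does not depend on $f$.

Take at most $C\ell^{2/3}$ points $m_i\in J$ such that every $\mu\in J$ is within $\ell^{-2/3}$ of one of them. Then, for all $\mu\in J$,

$$
\max_i g_{m_i}b_{m_i}(\mu,T_+)\le1-\frac{\delta}{4\ell},\qquad \max_i g_{m_i}b_{m_i}(\mu,T_-)\ge1+\frac{\delta}{4\ell}. \tag{18}
$$

Let $D=\lceil\ell^{11/3}\rceil$. Choose distinct centres $z_i=D(n_1,n_2)$, with integers $n_1>n_2\ge1$, as close to the origin as possible. Summing over the eight symmetries $\gamma$ of the square, define

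$$
W(r)=\sum_i\sum_\gamma g_{m_i}\,w_{m_i}(\gamma r-z_i). \tag{19}
$$

Its range is at most $CD\ell^{1/3}\le C\ell^4$, and its sum is at most $C\ell^{2/3}/\ell$. This is (4).

It remains to show that the wells decouple at $T=T_\pm$. By (6), the block of $W^{1/2}\chi W^{1/2}$ between wells centred at $z\ne z'$ has norm at most $C|z-z'|^{-1/2}$. The centres are at most $C\ell^{2/3}$ distinct points of $D\mathbb Z^2$. The whole off-diagonal part therefore has norm at most

$$
CD^{-1/2}(\ell^{2/3})^{3/4}\le C\ell^{-4/3}.
$$

The repulsion enters through

$$
(\chi^{-1}+U\delta_0)^{-1}=\chi-\frac{U}{1+UG(0)}\,\chi|0\rangle\langle0|\chi .
$$

For every $U\ge0$, the last term changes $B$ by at most $\sum_rW(r)G(r)^2/G(0)\le C\ell^{-3}$.

The point group permutes the eight copies of each well freely. Every eigenvalue of a diagonal block thus occurs in every channel $\Gamma$. So the largest eigenvalue of $B$ in each channel is within $C\ell^{-4/3}$ of $\max_i g_{m_i}b_{m_i}$. For large $C_0$, this error is smaller than the margin $\delta/4\ell$ in (18). Since $\chi^{-1}$ increases with $T$, every channel is unstable for $T\le T_-(\mu)$ and stable for $T\ge T_+(\mu)$.

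Finally we pass to fixed doping. Since $\chi^{-1}\ge4T$ and $W\le C/\ell$, an instability requires $T\le C/\ell$. At such temperatures $\mu(x,T)=\mu_0(x)+O(T)$ lies in $J$. An instability then requires $T=O(\tau)$, and in that range $\Theta(\mu(x,T))=\tau f(x)(1+O(\tau))$. This gives (5) and proves Theorem 1. ∎

The proof used only that $\varepsilon$ is a square-symmetric trigonometric polynomial whose Fermi surface, for $\mu$ near $J$, is one closed curve around the origin with nonzero velocity and curvature. A curve around $(\pi,\pi)$ reduces to this case on multiplying by $(-1)^{r_1+r_2}$. Theorem 1 therefore also holds with longer-range hopping wherever these conditions are met.

Let us now show that two of its restrictions are necessary. Since Theorem 1 is uniform in $U$, it is enough to consider $U=0$.

**Theorem 2.** *Let $U=0$, and let $W=W_\tau\ge0$ have range $R\ge1$.*

*(a) If $T_c(x)\ge\tau$ at some fixed $x\in(0,1)$, then $T_c(0)\ge R^{-2}e^{-C\sqrt\ell}$. In particular, $T_c(0)/\tau\to\infty$ when $R$ is at most a power of $\ell$.*

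*(b) If $T_c(x)/\tau$ stays between two positive constants on a doping interval in $(0,1)$ as $\tau\to0$, then $R\to\infty$.*

*Proof.* For (a), we have $\|B\|\le G(0)\sum W$, so the hypothesis gives $\sum W\ge c/\ell$. At $x=0$ we have $\mu=0$. Test $B$ on $W^{1/2}e^{i\pi r_1}$, and write $k=(\pi,0)+q$. For $|q|\le1/R$,

$$
|\hat W(q)|\ge\cos(1)\sum W,\qquad \chi\ge\frac1{4T+2|q_1^2-q_2^2|}.
$$

Integrating over this disc gives $\|B\|\ge c\,\ell^{-1}\ln^2(1/R^2T)$ for $R^2T\le1/2$. This exceeds 1 at $T=R^{-2}e^{-C\sqrt\ell}$.

For (b), suppose that $R$ stays bounded along a sequence. At $T_c$ we have $1=\|B\|\ge W(r)G(0)$, so $\ell W$ is bounded and converges along a subsequence to some $w$. By (6), $\det(1-w^{1/2}\rho_\mu w^{1/2})=0$ on an interval of $\mu$.

By Morita's recurrences [12], each $\rho_\mu(r)$ is a linear combination, with coefficients rational in $\mu$, of the complete elliptic integrals $\mathbf K(\kappa)$ and $\mathbf E(\kappa)$, where $\kappa^2=1-\mu^2/16$. The determinant is thus a polynomial in $\mathbf K$ and $\mathbf E$ with constant term 1. But $\kappa$, $\mathbf K$ and $\mathbf E$ are algebraically independent functions, as follows from the algebraic independence of the modular function $\kappa^2$ and its first two derivatives [13]. The determinant cannot vanish on an interval. ∎

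We return to the two compounds of Ref. [2]. One may take for $f$ any continuous interpolation of the La(Sr,Ba)CuO dome, including a dip near $x=1/8$, or of the two YBaCuO plateaus. Each shape is then reproduced, in the limit $\tau\to0$, by a single plane with couplings that do not depend on doping. Both difficulties of Ref. [2] disappear in that limit. The range $C\ell^4$ also stays far below the BCS coherence length, which is of order $1/\tau$.

The result has three limitations. It concerns the BCS equation (2), which omits the exchange self-energy and fluctuations. It is asymptotic, and we have not estimated how small $\tau$ must be, so we claim no fit at the measured values of $T_c/t$. The construction also makes all pairing channels nearly degenerate, and we do not know whether one can prescribe the curve and single out the $d$ wave at the same time.

In summary, the BCS theory of the extended Hubbard model with a weak, purely attractive intersite interaction produces every continuous curve $T_c(x)$ away from half filling and the band edge, to arbitrary accuracy at low temperature. The number, positions and shapes of the domes can all be prescribed. In this regime, agreement with the shape of a measured curve tests the model only if the potential is constrained by other data.

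---

[1] R. Micnas, J. Ranninger and S. Robaszkiewicz, Rev. Mod. Phys. **62**, 113 (1990).

[2] E. V. L. de Mello, *A model for High Temperature Superconductors using the Extended Hubbard Hamiltonian*, arXiv preprint (June 1995).

[3] C. Hainzl, E. Hamza, R. Seiringer and J. P. Solovej, Commun. Math. Phys. **281**, 349 (2008).

[4] R. L. Frank, C. Hainzl, S. Naboko and R. Seiringer, J. Geom. Anal. **17**, 559 (2007); C. Hainzl and R. Seiringer, Phys. Rev. B **77**, 184517 (2008).

[5] J. Henheik, A. B. Lauritsen and B. Roos, arXiv:2301.05621.

[6] E. Langmann, C. Triola and A. V. Balatsky, Phys. Rev. Lett. **122**, 157001 (2019).

[7] E. Langmann and C. Triola, arXiv:2306.01057.

[8] J. Henheik, arXiv:2106.02015.

[9] N. Boudjada, F. L. Buessen and A. Paramekanti, arXiv:2006.04813.

[10] J. von Neumann and E. Wigner, Phys. Z. **30**, 465 (1929).

[11] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998). Semialgebraic maps do not raise dimension, and those with finite fibres preserve it.

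[12] T. Morita, J. Math. Phys. **12**, 1744 (1971).

[13] K. Mahler, J. Austral. Math. Soc. **10**, 445 (1969).
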